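\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bp}{\mathbf p}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\Large\textbf{The Integrals of the Camassa-Holm and Hunter-Saxton Tops: Completeness and Rigidity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent In Fourier modes the Camassa-Holm (CH) and Hunter-Saxton (HS) equations become tops on the Virasoro algebra, and the traces of the powers of an infinite Lax matrix are conserved. We prove that these traces freely generate the algebra of all polynomial integrals, local or not. We then vary the moments of inertia. For nonzero central charge we treat all positive sequences with an asymptotic expansion in powers of the mode number $n$, apart from one explicit family of order three. Unless the moments are exactly $\alpha+\beta n^2$, every polynomial integral is a polynomial in the momentum and the energy. In particular, changing a single moment of inertia of the CH or HS top destroys all its higher polynomial integrals.
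\end{abstract}

\section{Introduction}

The Korteweg-de Vries (KdV), Camassa-Holm \cite{CH} and Hunter-Saxton \cite{HS} equations describe geodesics of right-invariant metrics on the Virasoro group or on its quotient by rotations \cite{OK,M,KM,KLM}. The periodic spectral problem for CH and its trace formulas are studied in \cite{CM,EKN}, and its local, non-polynomial integrals in \cite{FS}. Ivanov \cite{I} wrote CH and HS as tops with infinitely many components, found their Lax matrices $\mathcal L$, and obtained the integrals $\mathrm{tr}\,\mathcal L^j$.

We ask whether these are all the polynomial integrals, and whether any other moments of inertia allow higher integrals. On the first question, the \emph{local} polynomial conservation laws of KdV were classified in \cite{KMGZ}, but the traces are nonlocal. On the second, the closest work is that of Constantin, Kolev and Lenells \cite{CK,CKL}. They show that among the $H^k$ metrics with integer $k$, only $k=0,1$ give a flow that is bi-Hamiltonian with respect to a modified Lie-Poisson structure. We assume neither locality nor a second Hamiltonian structure.

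Consider the equation
\begin{equation}\label{pde}
m_t+au_{xxx}+2mu_x+m_xu=0,\qquad m=\sum_{n\in\mathbb Z}m_ne^{inx},\quad u=\sum_{n\in\mathbb Z}b_nm_ne^{inx}.
\end{equation}
Here $a$ and $b_0$ are real, and $b_n=1/A_n$ for $n\ne0$. The numbers $A_n=A_{-n}>0$ correspond to the principal moments of inertia of a rigid body. The choices $A_n=1+n^2$, $n^2$ and $1$ give the CH, HS and KdV tops. Introduce the Virasoro bracket, the momentum and the energy:
\[
\{m_n,m_k\}=(n-k)m_{n+k}-an^3\delta_{n+k,0},\qquad c=m_0,\qquad H=\sum_{n\ge1}b_nm_nm_{-n}.
\]
Then \eqref{pde} reads $i\dot m_k=Xm_k$, where $X=\{\,\cdot\,,H+b_0c^2/2\}$. Explicitly, $Xc=0$ and for $k\ne0$
\begin{gather}
Xm_k=\omega_km_k+\frac12\sum_{p+q=k,\ pq\ne0}V(p,q)m_pm_q,\label{top}\\
\omega_k=k(2c-ak^2)b_k+b_0ck,\qquad V(p,q)=(2p+q)b_p+(p+2q)b_q.\nonumber
\end{gather}

A \emph{polynomial} will mean a formal, possibly infinite, complex linear combination of monomials of bounded degree in the $m_n$. No condition is imposed on its coefficients. Each coefficient of $XF$ is a finite sum, and $F$ is an \emph{integral} if $XF=0$. We give $m_n$ the \emph{weight} $n$. Since $X$ preserves weight, the weight components of an integral are integrals. The bracket of two polynomials of weight zero is also given by finite sums.

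\begin{theorem}\label{T1}
Let $A_n=\alpha+\beta n^2$ for all $n\ge1$, with $\beta\ne0$ or $a\ne0$. The polynomial integrals of \eqref{top} form the algebra $\C[I_1,I_2,\dots]$. The generators are $I_j=\mathrm{tr}\,\mathcal L^j$, with $\mathcal L$ as in \eqref{L}, if $\beta\ne0$, and the classical KdV integrals if $\beta=0$. They are algebraically independent and in involution. Restriction to the slice
\[
\Sigma=\{m_1=1,\ m_2=m_3=\dots=0\}
\]
is an isomorphism of this algebra onto $\C[m_0,m_{-1},m_{-2},\dots]$.
\end{theorem}

We call a sequence \emph{flat} if it is $O(n^{-N})$ for every $N$.

\begin{theorem}\label{T2}
Let $a\ne0$, and let $A_n>0$ have an asymptotic expansion
\[
A_n\sim\sum_{j\ge0}\alpha_jn^{r_j}\quad(n\to+\infty),\qquad \alpha_0>0,\quad r_0>r_1>\dots\to-\infty .
\]
Assume that $A_n-\alpha_0n(n^2-k^2)$ is not flat for any integer $k\ge1$. Then either $A_n=\alpha+\beta n^2$ for all $n\ge1$, or the polynomial integrals of \eqref{top} form the algebra $\C[c,H]$.
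\end{theorem}

The slice $\Sigma$ is modelled on the one used by Tarasov \cite{T} and Kostant \cite{K} for argument shift algebras of semisimple Lie algebras. For generic shifts, Rybnikov \cite{R} identified those algebras with the centralizers of their quadratic parts. The use of resonances to exclude integrals is due to Poincar\'e and, for wave systems, to Zakharov and Schulman \cite{ZS}. The recursion \eqref{rec} below is of the type used in the symbolic approach to symmetries \cite{MN}. The main step in Theorem \ref{T2} is the construction of resonances of arbitrarily high order with nonzero amplitude.

\section{Lax representation and the algebra of all integrals of motion}

In this section $A_n=\alpha+\beta n^2$. If $\beta\ne0$, we rescale time so that $\beta=1$.

We first derive the Lax representation of \cite{I} for general $\alpha$. Let $\beta=1$, $\mu=m+a\alpha/2$ and $U=u-a$. Then $\mu_t+2\mu U_x+\mu_xU=0$ and $\mu_x=\alpha U_x-U_{xxx}$. The operators
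\[
\mathcal D=\alpha-4\partial^2,\qquad \mathcal P_-=U\partial-\tfrac12U_x,\qquad \mathcal P_+=U\partial+\tfrac32U_x
\]
satisfy $\mathcal P_+\mu-\mu\mathcal P_-=-\mu_t$ and $\mathcal P_+\mathcal D-\mathcal D\mathcal P_-=2\mu_x$. On the functions $e^{inx/2}$ with $n$ odd, $\mathcal D$ has the eigenvalues $A_n>0$. Hence $\mathcal L=\mathcal D^{-1}\mu$ is defined, and
\begin{equation}\label{L}
\mathcal L_{nn'}=b_n\mu_{(n-n')/2}\quad(n,n'\text{ odd}),\qquad
\dot{\mathcal L}=[\mathcal L,\mathcal P_-+2\partial\mathcal L].
\end{equation}
If $m$ is a trigonometric polynomial, the two matrices in the commutator are banded, with entries $O(n^{-2})$ and $O(n)$. So $I_j=\mathrm{tr}\,\mathcal L^j$ is an integral for $j\ge2$. The trace $I_1$ is a nonconstant affine function of $c$.

For $\beta=0$ we take the KdV integrals $I_j=\int(m^j+\text{terms of lower degree})\,dx$, see \cite{KMGZ}. They are conserved for every $b_0$, since $b_0$ only adds a translation.

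In both cases $I_j$ has degree $j$ and weight zero. For $j\ge2$ the coefficient $\gamma_j$ of $m_1^{j-1}m_{1-j}$ in $I_j$ is positive.

\begin{lemma}\label{actions}
The part of a nonzero integral that has the lowest degree in the modes $m_n$, $n\ne0$, depends only on $c$ and on the products $J_n=m_nm_{-n}$.
\end{lemma}

\begin{proof}
We work over the field $\C(c)$, in which $\rho=2\beta c+a\alpha\ne0$. For $pq(p+q)\ne0$ we have
\begin{equation}\label{fact}
\begin{gathered}
V(p,q)=(p+q)\big(3\alpha+\beta(p^2+pq+q^2)\big)b_pb_q,\\
\omega_p+\omega_q-\omega_{p+q}=\rho\,pq\,b_{p+q}V(p,q).
\end{gathered}
\end{equation}
Therefore the formal substitution $m_k=z_k+\frac{A_k}{2\rho}\sum_{p+q=k}z_pz_q/(pq)$ removes the quadratic terms of \eqref{top}. All indices here are nonzero. The result is
\[
Xz_k=\omega_kz_k+\frac{k}{2\rho}\sum_{p+q+r=k,\ r\ne k}\frac{\eta(r)}{pqr}\,z_pz_qz_r+O(z^4),
\]
where $\eta(r)=rb_r\big(3\alpha+\beta(k^2-kr+r^2)\big)$.

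Call a cubic term resonant if $\omega_p+\omega_q+\omega_r=\omega_k$ in $\C(c)$. For $\beta=0$ this forces $(p+q)(q+r)(r+p)=0$. For $\beta=1$ put $\sigma_2=pq+qr+rp$, $\sigma_3=pqr$ and $R=k\sigma_3-\alpha\sigma_2+\alpha k^2+3\alpha^2$. Clearing denominators gives
\begin{align*}
A_pA_qA_rA_k\,(\omega_p+\omega_q+\omega_r-\omega_k)&=\rho\,(p+q)(q+r)(r+p)\,R,\\
A_pA_qA_r\,\big(\eta(p)+\eta(q)+\eta(r)\big)&=(k\sigma_2+k\alpha-2\sigma_3)\,R.
\end{align*}
So in both cases the only resonant monomials with nonzero coefficient are of the form $z_kz_nz_{-n}$. Writing now $J_n=z_nz_{-n}$, their sum is $\Theta_kz_k$, where
\[
\rho\,\Theta_k=2\beta k\sum_{n\ge1}b_nJ_n+\frac{3\alpha-\beta k^2}{2kA_k}\,J_{|k|}.
\]

Let $F_j$ be the lowest part of the integral $F$, of degree $j$. The substitution does not change it. It is annihilated by the diagonal operator $X_1=\sum\omega_kz_k\partial_{z_k}$. Projecting the terms of degree $j+2$ of $XF=0$ onto $\ker X_1$ gives $\sum_k\Theta_kz_k\partial_{z_k}F_j=0$.

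Group the monomials of $F_j$ by the numbers $\nu_k=\deg_{z_k}-\deg_{z_{-k}}$, $k\ge1$. Multiplication by $J_n$ preserves these numbers, so every $\nu$ that occurs satisfies $\sum_k\nu_k\Theta_k=0$. The coefficient of $J_n$ for large $n$ gives $\beta\sum k\nu_k=0$. The other coefficients then give $(3\alpha-\beta k^2)\nu_k=0$ for all $k$. The factor $3\alpha-\beta k^2$ vanishes for at most one $k\ge1$, and for none if $\beta=0$. Hence $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{actions}, every integral has weight zero. The reflection $\iota:m_n\mapsto m_{-n}$ changes the sign of the bracket and of $X$, so it maps integrals to integrals. It fixes $c$ and the $J_n$, so Lemma \ref{actions} applied to $F-\iota F$ shows that every integral is even. The bracket of two integrals is then an odd integral, and so it vanishes. (This is a form of Gelfand's trick.)

A monomial of weight zero and degree at most $j$ that survives on $\Sigma$ contains $m_1$ at most $j-1$ times. Thus integrals restrict to ordinary polynomials, and for $j\ge2$
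\[
I_j|_\Sigma=\gamma_jm_{1-j}+(\text{a polynomial in }m_0,\dots,m_{2-j}).
\]
The restrictions of $I_1,I_2,\dots$ therefore freely generate $\C[m_0,m_{-1},\dots]$. It remains to show that $F|_\Sigma\ne0$ for every integral $F\ne0$.

Let $F^\circ$ be the part of $F$ of lowest degree in the variables other than $m_0,m_1$. Let $\Gamma_{nj}$ be the value of $\{m_n,I_j\}$ when these variables are set to zero. It is a polynomial in $m_0,m_1$ of weight $n$ and degree at most $j$. Hence $\Gamma_{nj}=0$ for $n<0$ and for $n>j$. Only $\{m_j,m_{1-j}\}\,\partial I_j/\partial m_{1-j}$ contributes to $\Gamma_{jj}$, so $\Gamma_{jj}=(2j-1)\gamma_jm_1^j\ne0$. The lowest terms of $\{F,I_j\}=0$ are
\[
\sum_{n=2}^j\Gamma_{nj}\,\frac{\partial F^\circ}{\partial m_n}=0,\qquad j=2,3,\dots
\]
This system is triangular, so $F^\circ$ does not depend on $m_2,m_3,\dots$ Thus $F$ stays nonzero when these variables vanish. As $F$ has weight zero, it also stays nonzero when we put $m_1=1$.
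\end{proof}

\section{Canonical variables, momentum map and resonances}

In this section and the next, $a$ and $A_n$ satisfy the hypotheses of Theorem \ref{T2}, and $A_n$ is not of the form $\alpha+\beta n^2$. We write $f\asymp g$ if $f/g$ has a finite nonzero limit.

For a sequence $\theta$ and a tuple $\bp=(p_1,\dots,p_N)$ of positive integers put
\[
|\bp|=\sum_ip_i,\qquad \delta\theta(\bp)=\sum_i\theta(p_i)-\theta(|\bp|),\qquad \Omega(\bp)=\delta\omega(\bp).
\]
The tuple $\bp^i$ is obtained by deleting $p_i$, and $\bp^{ij}$ by replacing $p_i,p_j$ with their sum.

The real span $\mathcal S$ of the sequences $n$, $nb_n$, $n^3b_n$ is three-dimensional, because a linear relation would give $A_n=\alpha+\beta n^2$. Its elements have asymptotic expansions in powers of $n$. We choose a basis $n,\theta_1,\theta_2$ as follows.

\emph{Case I: $\mathcal S$ has no nonzero flat element.} By elimination we can take $\theta_i(n)\sim n^{e_i}$, with $1,e_1,e_2$ distinct and $e_1\ne0$.

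\emph{Case II: $\mathcal S$ has a nonzero flat element.} Since $b_n$ is not flat, this element can be normalized to $\theta_2(n)=n\big((\alpha+\beta n^2)b_n-1\big)$. Thus $b_n=1/(\alpha+\beta n^2)$ up to a flat error. We take $\theta_1=nb_n$ if $\beta\ne0$, and $\theta_1=n^3b_n$ if $\beta=0$. Then $\theta_1\asymp n^{e_1}$, with $e_1=-1$ or $3$.

Since $a\ne0$, in both cases
\begin{equation}\label{tau}
\Omega(\bp)=\tau_1(c)\,\delta\theta_1(\bp)+\tau_2(c)\,\delta\theta_2(\bp)
\end{equation}
with linearly independent affine functions $\tau_1,\tau_2$. So $\Omega(\bp)$ has exactly one zero $c^*$, unless $(\delta\theta_1,\delta\theta_2)$ lies on one fixed line through the origin.

\medskip
\noindent\textbf{The momentum map.} Write $x_k=m_k$ and $y_k=m_{-k}$ for $k\ge1$. The subspace $y=0$ is invariant under \eqref{top}. The cotangent lift of the flow on it is
\[
\hat Xx_k=\omega_kx_k+\frac12\sum_{p+q=k}V(p,q)x_px_q,\qquad
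\hat X\xi_k=-\omega_k\xi_k-\sum_pV(k,p)x_p\xi_{k+p}.
\]
All indices are now positive, so all the coefficients $V$ are positive. We relate the canonical variables $(x,\xi)$ to the negative modes by
\begin{equation}\label{mom}
y_k\mapsto Y_k=\sum_{n\ge k}\{m_n,m_{-k}\}\xi_n=k(2c-ak^2)\xi_k+\sum_{p\ge1}(2k+p)x_p\xi_{k+p}.
\end{equation}
Put $\pi^{nk}=\{m_n,m_k\}$ and $X^n=Xm_n$. Since $X$ is Hamiltonian,
\[
X\pi^{n,-k}=\sum_{j\in\mathbb Z}\Big(\frac{\partial X^n}{\partial m_j}\pi^{j,-k}+\pi^{nj}\frac{\partial X^{-k}}{\partial m_j}\Big).
\]
At $y=0$ only $j>0$ contributes to the first term, and only $j<0$ to the second. Multiplying by $\xi_n$ and summing over $n\ge1$ gives $\hat XY_k=\sum_j(\partial X^{-k}/\partial y_j)|_{y=0}\,Y_j$. So \eqref{mom} intertwines $\hat X$ with the part of $X$ that preserves the degree in $y$.

Let $F\ne0$ be a polynomial integral of weight $\kappa$. Let $F^{(l)}$ be its part of lowest degree $l$ in $y$, and let $F_*$ be the part of $F^{(l)}$ of lowest degree $d$ in $x$. The image $\mathcal F$ of $F^{(l)}$ under \eqref{mom} satisfies $\hat X\mathcal F=0$, and its degree is at most some $D$. Its lowest part in $x$ is
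\begin{equation}\label{low}
\mathcal F_*=F_*\big|_{y_k=k(2c-ak^2)\xi_k}.
\end{equation}
We give $\xi_k$ the weight $-k$. The frequency $\omega(s)$ of a monomial $s$ is defined additively, with $\omega(x_k)=\omega_k=-\omega(\xi_k)$. All monomials of $\mathcal F_*$ have frequency zero.

Suppose that $l\ge1$. Fix a Laurent monomial $s$ such that $sx_k\xi_k$ occurs in $\mathcal F_*$ for at least one $k$, and $s$ has no negative power of $\xi$. Then $s$ has weight $\kappa$, frequency zero and degree $d-1$ in $x$. Define
\[
g(n)=\text{the coefficient of }sx_n\text{ in }\partial\mathcal F/\partial\xi_n,\qquad n\ge1.
\]
Monomials with a negative exponent are given the coefficient zero. By \eqref{low}, $g(n)$ is a polynomial in $c$ of degree at most $D$, and it is divisible by $2c-an^2$.

An index is \emph{large} if it has the form $nM+t$, where the integers $n\ge1$ and $t$ are fixed and $M\to\infty$. Statements about large indices are meant for all sufficiently large $M$. A tuple is \emph{admissible} if all its entries are large, except possibly one which is fixed.

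\begin{lemma}\label{spect}
There are symmetric functions $f(\bp)\in\C[c]$ of admissible tuples such that $f(n)=g(n)$, $f(\bp)=0$ if $\bp$ has more than $D$ entries, and for $N\ge2$
\begin{equation}\label{rec}
\Omega(\bp)f(\bp)=\sum_iV(p_i,|\bp|-p_i)f(\bp^i)-\sum_{i<j}V(p_i,p_j)f(\bp^{ij}).
\end{equation}
\end{lemma}

\begin{proof}
Take a fixed monomial $s'$ of weight $\kappa+t$ and a tuple $\bp$ of $N\ge1$ large indices. Put $K=|\bp|+t$, and let $[s';\bp]$ be the coefficient of $s'$ in $\partial_{x_{p_1}}\cdots\partial_{x_{p_N}}\partial_{\xi_K}\mathcal F$. Since $s'$ contains no large index, the same coefficient of $\hat X\mathcal F=0$ is the sum of the following terms:
\begin{enumerate}
\item[(i)] $\big(\omega(s')+\sum_i\omega_{p_i}-\omega_K\big)[s';\bp]$;
\item[(ii)] finitely many multiples of $[s'';\bp]$, where $s''$ has the weight of $s'$ and $\deg_xs''=\deg_xs'-1$;
\item[(iii)] $\sum_iV(n,p_i)[s'/x_n;\dots,p_i+n,\dots]-V(n,K-n)[s'/x_n;\bp]$, for each $x_n$ dividing $s'$;
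\item[(iv)] $\sum_{i<j}V(p_i,p_j)[s';\bp^{ij}]-\sum_iV(p_i,K-p_i)[s';\bp^i]$.
\end{enumerate}
For $N=1$, the symbol $[s';\emptyset]$ in (iv) is the coefficient of $s'$ in $\partial_{\xi_t}\mathcal F$. That term is absent if $t\le0$.

The factor in (i) is a nonzero polynomial in $c$, unless $N=1$ and $t=0$. Indeed, if it vanished, $\sum_i\theta_1(p_i)-\theta_1(K)$ would equal a constant determined by $s'$. But this expression is $\asymp M^{e_1}$ for $N\ge2$, and $\asymp M^{e_1-1}$ for $N=1$, $t\ne0$. Neither exponent is zero.

Induction on $\deg_xs'+N$ now shows that $[s';\bp]=0$ if $\deg_xs'<d-1$, and also if $\deg_xs'=d-1$ and $t\ne0$. The terms (ii)--(iv) vanish by the induction hypothesis, or because their total degree in $x$ is less than $d$. When $N=1$ and $t=0$, the coefficient $[s';\bp]$ itself vanishes for the latter reason.

For large $\bp$ and fixed $k$ put $f(\bp)=[s;\bp]$ and $f(k,\bp)=[sx_k;\bp]$. For $s'=s$, only (i) and (iv) survive. For $s'=sx_k$, the term $n=k$ of (iii) survives as well. In both cases the equation is \eqref{rec}.
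\end{proof}

\noindent\textbf{Resonances.} Let $\bp$ be admissible, with index set $E$. For $S\subseteq E$ put $p_S=\sum_{i\in S}p_i$ and $\Omega_S=\Omega((p_i)_{i\in S})$. Suppose that $\Omega_E$ has exactly one zero $c^*$, and that $\Omega_S(c^*)\ne0$ for $1<|S|<|E|$. At $c=c^*$ define
\[
T_{\{i\}}=1,\qquad B_S=\sum_{S=S'\sqcup S''}V(p_{S'},p_{S''})T_{S'}T_{S''},\qquad T_S=\frac{B_S}{\Omega_S}\quad(1<|S|<|E|).
\]
The sum runs over unordered splittings into nonempty parts. The \emph{amplitude} $B=B_E$ is thus a sum over binary trees, with a factor $V$ at each vertex and a factor $1/\Omega_S$ on each inner edge. We call $\bp$ \emph{effective} if these suppositions hold and $B\ne0$.

\begin{lemma}\label{res}
If $\bp$ is effective, then $\delta g(\bp)$ vanishes at $c^*$.
\end{lemma}

\begin{proof}
Set $c=c^*$. On the space with coordinates $w_S$, $\emptyset\ne S\subseteq E$, consider the vector fields
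\[
Z_S=\omega_{p_S}w_S+\sum_{S=S'\sqcup S''}V(p_{S'},p_{S''})w_{S'}w_{S''},\qquad
G_S=\sum_{S=S_1\sqcup\dots\sqcup S_n}f(p_{S_1},\dots,p_{S_n})\,w_{S_1}\cdots w_{S_n}.
\]
The last sum runs over all partitions of $S$. The equations \eqref{rec} say that $[Z,G]=0$. Both fields commute with every diagonal field $\sum_S(\sum_{i\in S}\lambda_i)w_S\partial_{w_S}$. Subtract such fields from $Z$ and $G$, with $\lambda_i=\omega_{p_i}$ and $\lambda_i=g(p_i)$ respectively. This gives commuting fields $\tilde Z,\tilde G$ whose singleton components vanish.

Evaluate them at the point $w_S=T_S$ $(S\ne E)$, $w_E=0$. There $\tilde Z=B\,\partial_{w_E}$. For $S\ne E$, the $S$-component of $[\tilde Z,\tilde G]=0$ expresses $\Omega_S\tilde G_S$ linearly through the $\tilde G_{S'}$ with $S'\subsetneq S$. Hence $\tilde G_S=0$ for all $S\ne E$. Since $\Omega_E=0$, the $E$-component becomes $B\,\delta g(\bp)=0$.
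\end{proof}

\section{Rigidity of the integrable tops}

For $t\in\mathbb Z^N$, $N\ge2$, put $\bp(t)=(M+t_1,\dots,M+t_N)$ in Case I. In Case II fix $k$ with $\theta_2(k)\ne0$, and put $\bp(t)=(k,M+t_1,\dots,M+t_N)$.

\begin{lemma}\label{eff}
There is a polynomial $\Pi_N$ with $\Pi_N(0)\ne0$ such that $\bp(t)$ is effective for large $M$ whenever $\Pi_N(t)\ne0$.
\end{lemma}

\begin{proof}
\emph{Case I.} For a subtuple with $j$ entries, $\delta\theta_i=M^{e_i}(j-j^{e_i}+o(1))$. So $\delta\theta_1/\delta\theta_2\asymp M^{e_1-e_2}$, and $c^*$ exists by \eqref{tau}. Up to a nonzero factor independent of $S$, the value $\Omega_S(c^*)$ for $|S|=j$ is
\[
(j-j^{e_1})(N-N^{e_2})-(j-j^{e_2})(N-N^{e_1})+o(1).
\]
The main term is a nontrivial combination of three distinct powers of $j$, so it has at most two positive zeros. These are $j=1$ and $j=N$. Hence all the denominators have the same sign. Each tree has $N-2$ of them and $V>0$, so $B\ne0$. We may take $\Pi_N=1$.

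\emph{Case II.} Now $\delta\theta_2(\bp)-\theta_2(k)$ is flat in $M$, and $\delta\theta_1(\bp)-\theta_1(k)\asymp M^{e_1}$. So $c^*$ exists, $\tau_1(c^*)\ne0$, and $\tau_2(c^*)/\tau_1(c^*)$ grows at most polynomially.

At large indices replace $b_n$ by $1/(\alpha+\beta n^2)$, and $\theta_1$ by the corresponding rational function $\chi$. Keep the true value of $b_k$. Then each $V$ and each $\Omega_S(c^*)/\tau_1(c^*)$ becomes a rational function of $(M,t)$, with a flat error. For sets $S$ containing the entry $k$, we use here that $\Omega_S(c^*)=(\Omega_S-\Omega_E)(c^*)$. At $t=0$ the denominators of the subtuples with $j$ large entries, without and with $k$, are
\[
d_j=j\chi(M)-\chi(jM),\qquad d_j'=\chi(k+NM)-\chi(k+jM)-(N-j)\chi(M).
\]
It suffices to show that at $t=0$ these denominators, and the amplitude built from them, are nonzero rational functions of $M$. The same then holds for all $t$ outside the zero set of a polynomial $\Pi_N$ with $\Pi_N(0)\ne0$. Flat errors cannot cancel a nonzero rational function.

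We test these rational functions at $M\to0$. Follow a tree from the leaf $k$ to the root. Along this path $q\ge1$ subtrees are attached, with $i_1,\dots,i_q$ leaves. The contribution is the product of $V(k,i_1M)$, the sums $T_{i_1},\dots,T_{i_q}$ over the subtrees, and $q-1$ factors of the form
\begin{equation}\label{spine}
V(k+jM,iM)/d'_j,\qquad 1\le j<N.
\end{equation}

Suppose that $\alpha\ne0$. Then $V(iM,jM)\sim3(i+j)M/\alpha$, and $d_j$ is asymptotic to a fixed nonzero multiple of $(j^3-j)M^3$. There is no cancellation in $T_i$, so $T_i\asymp M^{2-2i}$. The factors \eqref{spine} are $O(1/M)$, as the following three cases show.
\begin{itemize}
\item If $\alpha+\beta k^2=0$, then $d'_j\asymp1/M$ and $V=O(1/M)$.
\item If $3\alpha+\beta k^2=0$, then $\chi'(k)=\chi'(0)$ and $\chi''(k)\ne0=\chi''(0)$. So $d'_j\asymp M^2$, while $V=O(M)$ by \eqref{fact}.
\item Otherwise $\chi'(k)\ne\chi'(0)$, so $d_j'\asymp M$ and $V=O(1)$.
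\end{itemize}
Also $V(k,iM)\asymp M^e$, with $e$ independent of $i$. Hence the terms with $q$ subtrees are $O(M^{e+1-2N+q})$. The term $V(k,NM)T_N$, which has $q=1$, has exactly the order $M^{e+2-2N}$ and dominates.

Suppose that $\alpha=0$. Then $d_j\asymp1/M$ and the $T_i$ are constants. Moreover $d'_j\sim-(N-j)/(\beta M)$, and $V(k+jM,iM)\sim k/(\beta i^2M^2)$ for $j\ge0$. So each factor \eqref{spine} is $\asymp1/M$. The terms with $q=N$ dominate, and they are all equal.
\end{proof}

Put $\omega^0_n=n(2c-an^2)b_n$.

\begin{lemma}\label{high}
There is $P\in\C[c]$ such that $g(n)=P\omega_n^0$ for all large $n$.
\end{lemma}

\begin{proof}
Write $\Delta_h\theta(n)=\theta(n+h)-2\theta(n)+\theta(n-h)$. Fix a large $N\ge4(D+1)$, and let $h,h'\in\{h_1,h_2\}$. Let $\bp=\bp(t)$, where $2(D+1)$ of the $t_i$ equal $h'$ and the others vanish. For $n=M$ or $n=M+h'$, replace $\nu$ pairs $(n,n)$ in $\bp$ by $(n-h,n+h)$, where $0\le\nu\le D+1$.

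The values of $\Pi_N$ at all these tuples are finitely many polynomials in $(h_1,h_2)$, each nonzero at the origin. So we can choose distinct primes $h_1,h_2$ for which all the tuples are effective, both for $N$ and for $N+1$.

By Lemma \ref{res}, $\delta g(\bp)+\nu\Delta_hg(n)$ vanishes at the zero of $\Omega(\bp)+\nu\Delta_h\omega(n)$. The resultant of these two polynomials in $c$, of formal degrees $D$ and $1$, has degree at most $D+1$ in $\nu$. It has $D+2$ zeros, so it vanishes for all $\nu\in\C$.

The affine functions $\Omega(\bp)$ and $\Delta_h\omega(n)$ are linearly independent. By \eqref{tau}, this means that $\delta\theta_1\,\Delta_h\theta_2-\delta\theta_2\,\Delta_h\theta_1\ne0$. In Case II this determinant is $\asymp M^{e_1-2}$. In Case I it equals
\[
h^2M^{e_1+e_2-2}\big[(N-N^{e_1})e_2(e_2-1)-(N-N^{e_2})e_1(e_1-1)+o(1)\big],
\]
and the main term is nonzero for all large $N$.

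For generic $c$ we may therefore take $\nu=-\Omega(\bp)/\Delta_h\omega(n)$. This gives, in $\C(c)$,
\begin{equation}\label{ratio}
\frac{\Delta_hg(n)}{\Delta_h\omega(n)}=\frac{\delta g(\bp)}{\Omega(\bp)},\qquad n=M,\ M+h'.
\end{equation}
The left side is thus the same for $h_1$ and $h_2$. For large $n$ it has the coprime periods $h_1$ and $h_2$, so it equals a constant $P\in\C(c)$.

Both $\Delta_{h_1}$ and $\Delta_{h_2}$ annihilate $g-P\omega$ for large $n$. As $h_1,h_2$ are coprime, $g(n)-P\omega_n=Qn+Q_0$ for large $n$. By \eqref{ratio}, $\delta(g-P\omega)(\bp)=0$. Subtracting these equations for $N$ and $N+1$ gives $Q_0=0$.

Hence $g(n)=P\omega^0_n+Q'n$ with $Q'\in\C(c)$. Since $g(n)$ and $\omega_n^0$ vanish at $c=an^2/2$, the function $Q'$ has infinitely many zeros. So $Q'=0$, and $P=g(n)/\omega_n^0$ is a polynomial.
\end{proof}

\begin{lemma}\label{all}
The equality $g(k)=P\omega_k^0$ holds for all $k\ge1$.
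\end{lemma}

\begin{proof}
One solution of \eqref{rec} is $f^0(n)=\omega^0_n$, $f^0(p,q)=V(p,q)$, and $f^0=0$ on longer tuples. Put $\tilde f=f-Pf^0$. By Lemma \ref{high} and \eqref{rec}, $\tilde f$ vanishes on all tuples of large indices.

Suppose that $\tilde f(k)\ne0$ for some $k$. By \eqref{rec},
\[
\Omega(k,M)\,\tilde f(k,M)=V(k,M)\,\tilde f(k).
\]
So $\Omega(k,M)$ divides a fixed nonzero polynomial, and infinitely many of the $\Omega(k,M)$ are proportional. Hence, for some real $(\alpha,\beta)\ne(0,0)$, the sequence $\theta(n)=(\alpha+\beta n^2)nb_n$ satisfies $\theta(M+k)-\theta(M)=\theta(k)$ for infinitely many $M$.

The expansion of $\theta$ contains no exponent other than $0$ and $1$. Otherwise, with $e$ the largest such exponent, $\theta(M+k)-\theta(M)$ would be a constant plus a term $\asymp M^{e-1}$. Thus
\[
\theta(n)=\lambda_1n+\lambda_0+\text{flat},\qquad \theta(k)=\lambda_1k,\qquad(\lambda_0,\lambda_1)\ne(0,0).
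\]
In particular $b_n$ is rational up to a flat error. At large indices we replace it by this rational function $b$, as in Lemma \ref{eff}. There are three possibilities.

(a) $\lambda_1=0$. Then $\alpha=-\beta k^2$, and $A_n-\beta n(n^2-k^2)/\lambda_0$ is flat. This is excluded by hypothesis.

(b) $\lambda_0\lambda_1\ne0$. We use \eqref{tau} with $\theta_2=\theta-\lambda_1n$ and the tuple $(k,M,M)$. Here $\delta\theta_2-\lambda_0$ is flat and $\delta\theta_1-\theta_1(k)\asymp M^{e_1}$. So $c^*$ exists and takes infinitely many values. The sequence $\delta\theta_2(k,n)$ is flat, and $\Omega(M,M)=-\Omega(k,2M)$ at $c^*$. Hence the denominators are nonzero and, up to a flat error,
\[
\tau_1(c^*)B=2V(M,M+k)W(M)-V(M,M)W(2M),\qquad W(n)=\frac{V(k,n)}{\delta\theta_1(k,n)}.
\]
Here $W$ is a nonzero rational function. The function $b$ has a pole at $0$. It has none at $k$, because $\alpha+\beta k^2=\lambda_1A_k\ne0$. So as $M\to0$ we have $V(M,M+k)\sim kb(M)$, whereas $V(M,M)=6Mb(M)$. The first term dominates, and the rational function is nonzero. The tuple is therefore effective for large $M$. By Lemma \ref{res}, $\tilde f(k)$ has infinitely many zeros, a contradiction.

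(c) $\lambda_0=0$. Normalize $\lambda_1=1$. Then $b(n)=1/(\alpha+\beta n^2)$, and $b_k=b(k)$ exactly. Fix $c$ with $\tilde f(k)\ne0$ and $\rho=2\beta c+a\alpha\ne0$. For large $\bp$, up to a flat error, $\tilde f(k,\bp)=\tilde f(k)\varphi(\bp)$. The rational functions $\varphi$ are defined by $\varphi(\emptyset)=1$ and
\[
\Omega(k,\bp)\varphi(\bp)=\sum_iV(p_i,k+|\bp|-p_i)\varphi(\bp^i)-\sum_{i<j}V(p_i,p_j)\varphi(\bp^{ij}).
\]
We claim that
\begin{equation}\label{soft}
\lim_{p_N\to0}p_N\,\varphi(p_1,\dots,p_N)=\frac{A_k}{\rho k}\,\varphi(p_1,\dots,p_{N-1}).
\end{equation}
For $N=1$, \eqref{fact} gives $\varphi(p)=(\alpha+\beta(k+p)^2)/(\rho kp)$. For $N\ge2$ we use induction.

If $\alpha\ne0$, the terms in which $p_N$ is deleted or merged are regular at $p_N=0$. The residues of the other terms reproduce the recursion for $\varphi(p_1,\dots,p_{N-1})$, multiplied by $A_k/(\rho k)$.

If $\alpha=0$, then $\Omega(k,\bp)\sim\rho/(\beta^2p_N)$. The terms in which $p_N$ is deleted or merged add up to $k\varphi(p_1,\dots,p_{N-1})/(\beta p_N^2)+O(1/p_N)$. The other terms are $O(1/p_N)$.

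This proves \eqref{soft}, so $\varphi\not\equiv0$ for every $N$. For suitable $t$ and large $M$ we then have $\tilde f(k,M+t_1,\dots,M+t_N)\ne0$. For $N>D+1$ this contradicts Lemma \ref{spect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F\ne0$ be an integral of weight $\kappa$. If $l\ge1$, apply Lemma \ref{all} to every $s$, and write $P_s$ for the resulting polynomial. This gives $\partial\mathcal F_*/\partial\xi_k=\omega^0_kx_k\sum_sP_ss$ for all $k$. By \eqref{low},
\[
b_1x_1\,\partial_{y_k}F_*=b_kx_k\,\partial_{y_1}F_*.
\]
Euler's identity gives $l\,b_1x_1F_*=H\,\partial_{y_1}F_*$. The derivative $\partial_{y_1}F_*$ satisfies the same relations, so by iteration
\[
l!\,(b_1x_1)^lF_*=H^l\,\partial_{y_1}^lF_*.
\]
The coefficient of $y_2^l$ shows that $x_1^l$ divides $\partial_{y_1}^lF_*$. Hence $F_*=C(c,x)H^l$. This holds trivially for $l=0$ as well.

Every monomial $\prod x_k^{\mu_k}$ of $C$ has frequency zero. At $c=0$ this reads $a\sum\mu_kk^3b_k=0$, so $\mu=0$. Thus $F_*=C(c)H^l$, and in particular $\kappa=0$.

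The difference $F-C(c)H^l$ is again an integral. It has one component fewer in the grading by the degrees in $x$ and $y$. There are finitely many such components, so $F\in\C[c,H]$.
\end{proof}

\section{The Hunter-Saxton equation and other examples}

The HS top is the case $\alpha=0$ of Theorem \ref{T1}. With $b_0=1$ it is the $\mu$HS equation of \cite{KLM}, and the HS equation itself is its restriction to $c=0$. The HS Lax matrix of \cite{I} contains a factor $1/n^2$ with $n\in\mathbb Z$. The half-integer modes in \eqref{L} avoid the division by zero, so all the traces are defined. Theorem \ref{T1} concerns integrals on the whole phase space. It says nothing about functions that are conserved only on the hyperplane $c=0$.

Let $a\ne0$. If we change finitely many of the moments $1+n^2$, $n^2$ or $1$, keeping them positive, the new sequence is not of the form $\alpha+\beta n^2$. By Theorem \ref{T2}, only $c$ and $H$ survive, however small the change. The same holds for perturbations of lower order, such as $1+n^2+\varepsilon|n|$ or $1+n^2+\varepsilon e^{-|n|}$ with $\varepsilon>0$.

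Theorem \ref{T2} also covers the Sobolev symbols $(1+n^2)^s$ and $|n|^{2s}$ for every real $s\ne0,1$, and the symbols $1+n^2+\dots+n^{2k}$ with $k\ge2$. For these $H^k$ metrics on the Virasoro group, studied in \cite{CKL}, it excludes additional polynomial integrals of every degree.

\section{Conclusions}

The traces of the Lax matrix give all the polynomial integrals of the CH and HS tops, and they form a maximal Poisson commutative algebra of polynomials. Within the class of Theorem \ref{T2}, one integral outside $\C[c,H]$ forces $A_n=\alpha+\beta n^2$, and hence the whole hierarchy. Theorem \ref{T2} does not cover zero central charge, or moments with the Weil-Petersson asymptotics $n(n^2-k^2)$. Neither theorem addresses non-polynomial integrals.

\end{document}
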